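\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Hyperconvex Domain with Diederich--Forn{\ae}ss Index Zero]{A Hyperconvex Domain with Real-Analytic Boundary and Diederich--Forn{\ae}ss Index Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq3$, we construct a hyperconvex domain with real-analytic boundary in a projective manifold that admits no H\"older continuous bounded plurisubharmonic exhaustion function. Its Diederich--Forn{\ae}ss index and its hyperconvexity index are both zero. The best rate at which such a function can decay is $\exp(-c\sqrt{\log(1/\delta)})$, where $\delta$ is the distance to the boundary. We also prove that this rate can be achieved on every smoothly bounded pseudoconvex domain in a $1$-convex manifold whose exceptional set is a smooth connected curve not contained in the domain. This is the sharp form of the Diederich--Forn{\ae}ss theorem on such manifolds.
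\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain in a Hermitian manifold $M$, and let $\delta$ denote the distance to $\partial\Omega$. By a \emph{bounded exhaustion function} we mean a negative function $u$ on $\Omega$ that tends to zero at $\partial\Omega$. We call $\Omega$ \emph{hyperconvex} if it has a smooth, strictly plurisubharmonic bounded exhaustion function. The Diederich--Forn{\ae}ss index of a smoothly bounded domain is the supremum of those $0<\eta<1$ for which $-(-\rho)^\eta$ is plurisubharmonic near $\partial\Omega$ for some defining function $\rho$. This is the index in the weak sense of Adachi and Yum \cite{AdYu21}; the index in the strong sense is no larger. The hyperconvexity index of Chen \cite{Che17} is the supremum of those $\eta>0$ for which some continuous negative plurisubharmonic function satisfies $-u\leq C\delta^\eta$. Each index is zero if there is no admissible $\eta$. We are concerned with two questions:
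\begin{enumerate}
  \item If a domain with smooth boundary is hyperconvex, must one of these indices be positive?
  \item What remains of the Diederich--Forn{\ae}ss theorem when the ambient manifold is a resolution of a Stein space rather than a Stein manifold?
\end{enumerate}

When $M$ is Stein, Diederich and Forn{\ae}ss \cite{DiFo77b} proved that every pseudoconvex domain with $C^2$ boundary has positive index. Hyperconvexity was extended to $C^1$ boundaries by Kerzman and Rosay \cite{KeRo81} and to Lipschitz boundaries by Demailly \cite{Dem87}, and Harrington \cite{Har08} obtained a positive exponent in the Lipschitz case as well. The exponent is what enters the Sobolev estimates of Berndtsson and Charpentier \cite{BeCh00} and the estimates for the Bergman kernel and distance in \cite{Che17}. There are hyperconvex domains in $\mathbb{C}^n$ with hyperconvexity index zero, such as the Hartogs domains of Chen and Xiong \cite{ChXi26}, but by \cite{Har08} their boundaries cannot be Lipschitz.

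For a general manifold, Ohsawa and Sibony \cite{OhSi98} showed that the index is positive whenever $i\ddbar(-\log(-\rho))$ dominates a Hermitian metric on $M$. Upper bounds for the index were found by Adachi and Brinkschulte \cite{AdBr15} and by Fu and Shaw \cite{FuSh16}, and its relation to the CR structure of the boundary is studied in \cite{AdYu21}. In the other direction, Ohsawa \cite{Ohs82} and Diederich and Ohsawa \cite{DiOh82} constructed Stein domains with real-analytic boundaries containing elliptic curves. These have index zero, but they are not hyperconvex. Ohsawa's domain is a product with a factor $\mathbb{C}\setminus\{0\}$, and the case of the Diederich--Ohsawa domains is due to Harrington \cite{Har24}. As far as we know, the first question has remained open. We will see that the answer is negative.

Recall that $M$ is \emph{$1$-convex} if it has a smooth exhaustion function that is strictly plurisubharmonic outside a compact set. Such a manifold is a modification of a Stein space at finitely many points, and the union of its compact subvarieties of positive dimension is called its \emph{exceptional set}.

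\begin{thm}
\label{thm:main}
For every $n\geq3$ there is a domain $\Omega$ in a projective manifold of dimension $n$ such that
\begin{enumerate}
  \item $\partial\Omega$ is real-analytic, contains an elliptic curve $S$, and is strictly pseudoconvex off $S$,
  \item $\overline\Omega$ has a $1$-convex neighborhood with exceptional set $S$,
  \item $\Omega$ is Stein and hyperconvex, and it has a smooth, strictly plurisubharmonic bounded exhaustion function $u$ satisfying
  \begin{equation}
  \label{eq:upper}
    -u\leq\exp\left(-c\sqrt{\log(1/\delta)}\right)
  \end{equation}
  near $\partial\Omega$ for some $c>0$,
  \item there are $B>0$ and a path in $\Omega$ ending at a point of $S$ along which every negative plurisubharmonic function $u$ on $\Omega$ satisfies
  \begin{equation}
  \label{eq:lower}
    -u\geq c_u\exp\left(-B\sqrt{\log(1/\delta)}\right)
  \end{equation}
  for some $c_u>0$,
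  \item the Diederich--Forn{\ae}ss index and the hyperconvexity index of $\Omega$ are zero.
\end{enumerate}
\end{thm}

This will follow from Proposition \ref{prop:basic}, Corollary \ref{cor:hyperconvex}, Theorem \ref{thm:lower}, and Corollary \ref{cor:index}. The construction needs $n\geq3$, and we make no claim about surfaces. The rate \eqref{eq:upper} is not special to our example, as the following answer to the second question shows.

\begin{thm}
\label{thm:one_convex}
Let $M$ be a $1$-convex manifold with exceptional set $S$, and let $\Omega$ be a relatively compact pseudoconvex domain in $M$ with smooth boundary. Suppose that either
\begin{enumerate}
  \item $S$ is a compact K\"ahler submanifold and $S\subset\partial\Omega$, or
  \item $S$ is a smooth connected curve and $S\not\subset\Omega$.
\end{enumerate}
Then $\Omega$ has a smooth, strictly plurisubharmonic bounded exhaustion function satisfying \eqref{eq:upper} near $\partial\Omega$.
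\end{thm}

By Theorem \ref{thm:main}, only the constant $c$ can be improved here. Both existence statements come from Theorem \ref{thm:criterion}, which replaces the bounded strictly plurisubharmonic weight of \cite{DiFo77b} with a weight that may grow like $o(\log^2\delta)$. Remark \ref{rem:sharp} shows that $O(\log^2\delta)$ would not suffice.

Our domain is a bundle of balls that rotate about the zero section of a vector bundle over an elliptic curve. The rotation is that of the worm domain \cite{DiFo77a}, closed up as in \cite{DiOh82}, \cite{Bar86}, and \cite{Kis91}, and we straighten it with the logarithmic coordinates used in \cite{Kis91} and \cite{Har24}. In the closed-up examples the bundle is a flat line bundle, and hyperconvexity fails because a punctured disc spirals onto the elliptic curve. We use a negative bundle of rank at least two instead. It still carries a linear form $\zeta$ that is nonzero on every fiber, so the rotation makes sense, but the level sets of $\zeta$ are now Stein. They supply a strictly plurisubharmonic weight of size $\log(1/\delta)$. Such a weight is small enough to give hyperconvexity, while the rotation still rules out a H\"older estimate.

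\section{Basic Properties}

For a real function $f$ and $(1,0)$-vectors $X,Y$, we write $H_f(X,Y)=\sum f_{j\bar k}X_j\bar Y_k$ and $H_f(X)=H_f(X,X)$. The length of $X$ in a fixed Hermitian metric is $|X|$. None of our statements depends on this metric. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{defn}
\label{defn:M}
Let $E=\mathbb{C}/4\pi(\mathbb{Z}+i\mathbb{Z})$, with coordinate $p$. Let $\mathcal{L}$ be a line bundle of degree two on $E$ with a Hermitian metric of constant curvature, and let $\sigma_1,\sigma_2$ be holomorphic sections of $\mathcal{L}$ with no common zero. For $n\geq3$, let $M$ be the total space of $(\mathcal{L}^{-1})^{\oplus(n-1)}$, and let $S$ be its zero section.
\end{defn}

The pullback of $\mathcal{L}$ to $\mathbb{C}$ has a holomorphic frame of squared length $e^{-a|p|^2}$ for some $a>0$. This gives coordinates $(p,z)\in\mathbb{C}\times\mathbb{C}^{n-1}$ on the universal cover of $M$, and it identifies $\sigma=(\sigma_1,\sigma_2,0,\ldots,0)$ with a holomorphic map $\mathbb{C}\to\mathbb{C}^{n-1}\setminus\{0\}$. The functions
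\[
  \norm{z}^2=e^{a|p|^2}|z|^2,\qquad \norm{\sigma}^2=e^{-a|p|^2}|\sigma(p)|^2,\qquad \zeta=\sum_j\sigma_j(p)z_j,\qquad e^{i\im p}
\]
all descend to $M$. Since $E$ is compact, $\norm{\sigma}$ is bounded above and below by positive constants.

\begin{defn}
\label{defn:Omega}
Set $\rho=\norm{z}^2-\re\left(\zeta e^{-i\im p}\right)$ and $\Omega=\set{\rho<0}\subset M$.
\end{defn}

The open set $U=\set{\re(\zeta e^{-i\im p})>0}$ contains $\overline\Omega\setminus S$. On $U$ we define
\[
  \tau=-\log|\zeta|,\qquad y=\arg\left(\zeta e^{-i\im p}\right)\in\left(-\tfrac\pi2,\tfrac\pi2\right),\qquad\varphi=\log\frac{\norm{z}^2}{|\zeta|^2}.
\]
Locally $y=\im(\log\zeta-p)$, so $\tau$ and $y$ are pluriharmonic. We have $\varphi\geq-\log\norm{\sigma}^2\geq-C$ and
\begin{equation}
\label{eq:rho_log}
  -\rho=e^{-\tau}\left(\cos y-e^{\varphi-\tau}\right).
\end{equation}
For $X=X_0\frac{\partial}{\partial p}+\sum_j v_j\frac{\partial}{\partial z_j}$, we compute
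\begin{equation}
\label{eq:hess_phi}
  H_\varphi(X)=H_{\log\norm{z}^2}(X)=a|X_0|^2+\frac{|v|^2}{|z|^2}-\frac{|\langle v,z\rangle|^2}{|z|^4}.
\end{equation}
This form is nonnegative, and its kernel is spanned by $R=\sum_j z_j\frac{\partial}{\partial z_j}$.

\begin{prop}
\label{prop:basic}
$M$ is an open subset of a projective manifold, and it is $1$-convex with exceptional set $S$. The set $\Omega$ is a relatively compact pseudoconvex domain in $M$. Its boundary is real-analytic, contains $S$, and is strictly pseudoconvex off $S$.
\end{prop}

\begin{proof}
Adding a hyperplane at infinity to each fiber gives a projective bundle over $E$, which is a projective manifold. Since $R\log\norm{z}^2=1$, \eqref{eq:hess_phi} shows that the exhaustion function $\norm{z}^2$ is plurisubharmonic on $M$ and strictly plurisubharmonic off $S$. This proves the first sentence.

If $z^*(p)=\frac12e^{-a|p|^2}e^{i\im p}\,\overline{\sigma(p)}$, then
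\[
  \rho=e^{a|p|^2}\left(|z-z^*(p)|^2-|z^*(p)|^2\right).
\]
Thus each fiber of $\Omega$ is a ball of positive radius with center $z^*(p)$ and with the origin on its boundary. It follows that $\Omega$ is connected and relatively compact, that $S\subset\partial\Omega$, and that $\rho$ is a real-analytic defining function.

By \eqref{eq:rho_log}, $\varphi-\tau-\log\cos y$ is a defining function near each point of $\partial\Omega\setminus S$. Its complex Hessian is $H_\varphi(X)+|Xy|^2\sec^2y$, which is positive definite because $Ry=\frac1{2i}$. Hence $\partial\Omega$ is strictly pseudoconvex off $S$, and it is pseudoconvex along $S$ by continuity.
\end{proof}

\begin{lem}
\label{lem:weights}
The function $t_0=-\log(-\rho)$ is plurisubharmonic on $\Omega$. There is $\psi\in C^\infty(\Omega)$ such that $H_\psi(X)\geq|X|^2$ and $|\psi|\leq C(1+t_0)$.
\end{lem}

\begin{proof}
By \eqref{eq:rho_log}, $t_0=\tau+G(y,\varphi-\tau)$, where $G(y,w)=-\log(\cos y-e^w)$. For $|y|<\frac\pi2$ the function $\cos y-e^w$ is concave, so $G$ is convex, and $G$ increases with $w$. Since $\tau$ and $y$ are pluriharmonic and $\varphi$ is plurisubharmonic, $t_0$ is plurisubharmonic.

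The form $a|X_0|^2+H_{\norm{z}^2}(X)$ is smooth and positive definite on all of $M$. By \eqref{eq:hess_phi}, $\psi=A(\varphi+\norm{z}^2)$ therefore satisfies $H_\psi(X)\geq|X|^2$ on $\Omega$ when $A$ is large. Finally, \eqref{eq:rho_log} gives $-C\leq\varphi<\tau<t_0$ on $\Omega$. As $t_0$ is bounded below, we may multiply $\rho$ by a small constant to arrange $t_0\geq0$, and the bound on $\psi$ follows. Only the behavior of $\psi$ for large $t_0$ will be used, so we keep the original $\rho$.
\end{proof}

\section{The Logarithm of a Defining Function}

In this section and the next two, $\Omega$ denotes any relatively compact pseudoconvex domain with smooth boundary in a complex manifold $M$, unless we refer to Definition \ref{defn:Omega}. The computation below is of a known type. The form $\Theta$ is the one studied in \cite{AdYu21}, and its restriction to a submanifold is governed by the D'Angelo form, as in \cite{BoSt93}. We include a proof of the version we need.

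\begin{lem}
\label{lem:log}
Let $\rho$ be a smooth defining function for $\Omega$ and set $t_0=-\log(-\rho)$. There is a smooth Hermitian form $\Theta$ on a neighborhood of $\partial\Omega$ such that
\begin{align}
\label{eq:log_gradient}
  H_{t_0}(X)&\geq\tfrac12|Xt_0|^2-C|X|^2,\\
\label{eq:log_Theta}
  H_{t_0}(X)&\geq\Theta(X)-C|\rho||X|^2
\end{align}
at points of $\Omega$ near $\partial\Omega$. If $S\subset\partial\Omega$ is a compact K\"ahler submanifold, then there is a real function $\phi\in C^\infty(M)$ such that $\Theta=H_\phi$ on $T^{1,0}S$.
\end{lem}

\begin{proof}
Choose a smooth $(1,0)$-vector field $N$ with $N\rho=1$ near $\partial\Omega$. Write $X'=X-(X\rho)N$, and set $L(X)=H_\rho(X')$ and $\alpha(X)=H_\rho(X',N)$. Then
\begin{equation}
\label{eq:decomposition}
  H_\rho(X)=L(X)+2\re\left(\alpha(X)\overline{X\rho}\right)+H_\rho(N)|X\rho|^2.
\end{equation}
By pseudoconvexity, $L\geq0$ at points of $\partial\Omega$. Using a collar, we extend $L|_{\partial\Omega}$ to a smooth nonnegative Hermitian form $L_0$ on a two-sided neighborhood of $\partial\Omega$. Then $L=L_0+\rho Q$ for a smooth Hermitian form $Q$. Since $Xt_0=X\rho/(-\rho)$, we obtain
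\[
  H_{t_0}(X)=\frac{L_0(X)}{-\rho}-Q(X)+2\re\left(\alpha(X)\overline{Xt_0}\right)+\left(1-\rho H_\rho(N)\right)|Xt_0|^2.
\]
Dropping the first term and completing the square gives \eqref{eq:log_gradient} and \eqref{eq:log_Theta}, with $\Theta=-Q-|\alpha|^2$.

Now take holomorphic coordinates $w$ in which $S$ is a linear subspace, write $\rho_k=\partial\rho/\partial w_k$, and let $X$ be a constant vector field tangent to $S$. On $S$ we have $X\rho=0$ and $L(X)=H_\rho(X)=0$. Since $L\geq0$ there, $X$ lies in the kernel of $L$. Hence $H_\rho(X,Y)=\alpha(X)\overline{Y\rho}$ for all $Y$, that is,
\begin{equation}
\label{eq:null}
  \bar X\rho_k=\overline{\alpha(X)}\,\rho_k\quad\text{on }S.
\end{equation}
The nonnegative function $L_0(X)$ vanishes on $S$, so its differential vanishes there too. Applying $\partial/\partial w_k$ to \eqref{eq:decomposition} and using \eqref{eq:null}, we find that on $S$
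\[
  X\bar X\rho_k=\left(Q(X)+|\alpha(X)|^2\right)\rho_k+\overline{\alpha(X)}\,X\rho_k.
\]
On the other hand, applying $X$ to \eqref{eq:null} gives
\[
  X\bar X\rho_k=X\left(\overline{\alpha(X)}\right)\rho_k+\overline{\alpha(X)}\,X\rho_k.
\]
Some $\rho_k$ is nonzero and $\Theta(X)$ is real, so $\Theta(X)=-\bar X(\alpha(X))$ on $S$. In other words, the real $(1,1)$-form on $S$ associated with $\Theta$ is $i\dbar(\alpha|_S)$. It is real and $\dbar$-exact, and hence $d$-closed. By the $\ddbar$-lemma it equals $i\ddbar\phi$ for a real function $\phi\in C^\infty(S)$, and we extend $\phi$ smoothly to $M$.
\end{proof}

\section{Bounded Exhaustion Functions}

As in \cite{DiFo77b} and \cite{OhSi98}, we look for an exhaustion function of the form $-e^{-V}$ with $H_V(X)>|XV|^2$. Our weight $\psi$ is unbounded and we have no control over its gradient, so we place it inside a logarithm.

\begin{thm}
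\label{thm:criterion}
Let $t,\psi\in C^\infty(\Omega)$. Suppose that $t\to\infty$ at $\partial\Omega$, that $H_\psi(X)\geq|X|^2$ on $\Omega$, and that for some $C_0>0$
\begin{equation}
\label{eq:t_hypothesis}
  H_t(X)\geq0\quad\text{and}\quad|Xt|^2\leq C_0\left(H_t(X)+|X|^2\right)
\end{equation}
near $\partial\Omega$. If $\psi=o(t^2)$ at $\partial\Omega$, then $\Omega$ is hyperconvex. If $\psi=O(t^\gamma)$ for some $0\leq\gamma<2$, then $\Omega$ has a smooth, strictly plurisubharmonic bounded exhaustion function $u$ such that $-u\leq\exp(-ct^{1-\gamma/2})$ near $\partial\Omega$.
\end{thm}

\begin{proof}
Let $g>0$ and $h$ be smooth nondecreasing functions of $t$, with $|\psi|\leq g(t)$ when $t$ is large. For large $t$, set
\[
  s=2g(t)-\psi,\qquad V=h(t)-\tfrac12\log s,\qquad u=-e^{-V}=-\sqrt{s}\,e^{-h(t)}.
\]
Then $g\leq s\leq3g$, and
\begin{gather*}
  H_V(X)=\left(h'-\frac{g'}{s}\right)H_t(X)+\left(h''-\frac{g''}{s}\right)|Xt|^2+\frac{H_\psi(X)}{2s}+\frac{|Xs|^2}{2s^2},\\
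  |XV|^2\leq2(h')^2|Xt|^2+\frac{|Xs|^2}{2s^2}.
\end{gather*}
The terms involving $Xs$ cancel when we subtract. Setting $\lambda=2(h')^2+|h''|+|g''|/g$ and using \eqref{eq:t_hypothesis}, we obtain
\[
  e^VH_u(X)=H_V(X)-|XV|^2\geq\left(h'-\frac{g'}{g}-C_0\lambda\right)H_t(X)+\left(\frac1{6g}-C_0\lambda\right)|X|^2.
\]
Hence $u$ is strictly plurisubharmonic wherever
\begin{equation}
\label{eq:gh}
  h'\geq\frac{g'}{g}+C_0\lambda\quad\text{and}\quad6C_0g\lambda<1.
\end{equation}

If $\psi=o(t^2)$, take $g=At^2$ with $0<A<(138C_0)^{-1}$, and take $h=3\log t$. Then $\lambda=23t^{-2}$ and $h'-g'/g=t^{-1}$, so \eqref{eq:gh} holds for large $t$. Moreover, $-u\leq\sqrt{3A}\,t^{-2}$.

If $\psi=O(t^\gamma)$, take $g=At^\gamma$ with $A$ large, and take $h=\frac{\kappa}{1-\gamma/2}t^{1-\gamma/2}$ with $\kappa>0$. Since $\gamma<2$, we have
\[
  h'=\kappa t^{-\gamma/2},\qquad g'/g=o(h'),\qquad\lambda=(2\kappa^2+o(1))t^{-\gamma}.
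\]
So \eqref{eq:gh} holds for large $t$ provided that $2C_0\kappa<1$ and $12C_0A\kappa^2<1$. For large $t$ we then have $-u\leq\sqrt{3g}\,e^{-h}\leq e^{-h/2}$, which is the stated bound.

It remains to extend $u$ inward. Fix $T_1$ such that $u$ is strictly plurisubharmonic on a neighborhood of $\set{t\geq T_1}$. Choose $\beta<0$ with $u<\beta$ on $\set{t=T_1}$, and then $T_2>T_1$ with $u>\beta$ on $\set{t=T_2}$. For small $\epsilon>0$, the function $\beta+\epsilon\psi$ is negative on $\set{t\leq T_2}$, larger than $u$ on $\set{t=T_1}$, and smaller than $u$ on $\set{t=T_2}$. We use $\beta+\epsilon\psi$ for $t\leq T_1$, a regularized maximum of the two functions for $T_1\leq t\leq T_2$, and $u$ for $t\geq T_2$.
\end{proof}

\begin{cor}
\label{cor:hyperconvex}
The domain of Definition \ref{defn:Omega} is Stein, and it has a smooth, strictly plurisubharmonic bounded exhaustion function satisfying \eqref{eq:upper}.
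\end{cor}

\begin{proof}
By Lemma \ref{lem:weights} and \eqref{eq:log_gradient}, Theorem \ref{thm:criterion} applies with $\gamma=1$ and $t=t_0=\log(1/\delta)+O(1)$. If $u$ is the resulting function, then $-\log(-u)$ is a strictly plurisubharmonic function tending to $+\infty$ at $\partial\Omega$, so $\Omega$ is Stein.
\end{proof}

\begin{rem}
\label{rem:sharp}
We cannot replace $o(t^2)$ with $O(t^2)$ in Theorem \ref{thm:criterion}. Consider the Diederich--Ohsawa domain
\[
  \set{(p,\zeta)\in E\times\mathbb{C}:|\zeta|^2<\re\left(\zeta e^{-i\im p}\right)}.
\]
Here \eqref{eq:rho_log} holds with $\varphi=0$, so $t_0$ satisfies \eqref{eq:t_hypothesis} as before. The function $\psi=A(\tau^2+y^2)$ is $O(t_0^2)$, and
\[
  H_\psi(X)=\frac A2\left(\abs{\frac{X\zeta}{\zeta}}^2+\abs{\frac{X\zeta}{\zeta}-Xp}^2\right)\geq|X|^2
\]
for large $A$. However, in the coordinates $(-2\zeta,e^{-ip/2})$ this is the domain $\Omega_2$ of \cite{Har24}, which is not hyperconvex by Corollary 2.8 of that paper.
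\end{rem}

\section{Domains in $1$-Convex Manifolds}

Let $M$ be $1$-convex, suppose that its exceptional set $S$ is a submanifold, and let $d$ denote the distance to $S$. We need two auxiliary functions. The first comes from the construction of Col\c{t}oiu and Mihalache \cite{CoMi85}.

\begin{lem}
\label{lem:log_pole}
There is a smooth function $\psi$ on a neighborhood of $\overline\Omega\setminus S$ such that $H_\psi(X)\geq|X|^2$ and $C\log d-C\leq\psi\leq C$ near $S$, with $H_\psi(X)\geq|X|^2$ on all of $\overline\Omega\setminus S$.
\end{lem}

\begin{proof}
Let $\pi:M\to Y$ be the Remmert reduction. Thus $Y$ is Stein, $\pi(S)$ is finite, and $\pi$ is biholomorphic off $S$. By Hironaka's Chow lemma \cite{Hir75} (see also \cite{CoMi85}), there is a coherent ideal $\mathcal{J}\subset\mathcal{O}_Y$ with zero set $\pi(S)$ whose blow-up $\pi':Y'\to Y$ factors as $\pi'=\pi\circ\Phi$ for a holomorphic map $\Phi:Y'\to M$.

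Since $Y$ is Stein, on a neighborhood $Y_0$ of $\pi(\overline\Omega)$ we can find generators $f_0,\ldots,f_m$ of $\mathcal{J}$ and an embedding $F:Y_0\to\mathbb{C}^k$. Together they embed $(\pi')^{-1}(Y_0)$ in $\mathbb{C}^k\times\mathbb{P}^m$. The map $\Phi$ extends locally to holomorphic maps on open subsets of $\mathbb{C}^k\times\mathbb{P}^m$. By compactness, its differential is bounded over $\pi(\overline\Omega)\setminus\pi(S)$ with respect to the product of the Euclidean and Fubini--Study metrics. This says that
\[
  \psi=A\Big(|F|^2+\log\sum_j|f_j|^2\Big)\circ\pi
\]
satisfies $H_\psi(X)\geq|X|^2$ on $\overline\Omega\setminus S$ for large $A$. The upper bound is clear. The lower bound is the {\L}ojasiewicz inequality for the functions $f_j\circ\pi$, whose common zeros lie in $S$.
\end{proof}

For the second function, cover $S$ by charts $(w',w'')$ in which $S=\set{w''=0}$. In such a chart, let $X''$ denote the $w''$-component of a vector $X$. We use a partition of unity to patch the functions $|w''|^2$ on these charts with the constant $1$ on $M\setminus S$, and we call the result $r$. It is smooth on $M$ and positive off $S$.

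\begin{lem}
\label{lem:transverse}
Near each point of $S$, we have
\[
  H_{r^{3/4}}(X)\geq c\,d^{-1/2}|X''|^2-Cd^{1/2}|X|^2\quad\text{off }S.
\]
\end{lem}

\begin{proof}
Locally $r=q_w(w'',w'')$ for a positive definite Hermitian form $q_w$ depending smoothly on $w$. Therefore $r$ is comparable to $d^2$, and
\[
  H_r(X)=q_w(X'',X'')+O(d|X|^2),\qquad Xr=q_w(X'',w'')+O(d^2|X|).
\]
By the Cauchy--Schwarz inequality, $|Xr|^2/r\leq2q_w(X'',X'')+Cd^2|X|^2$. We substitute these estimates in
\[
  H_{r^{3/4}}(X)=\frac34r^{-1/4}\left(H_r(X)-\frac{|Xr|^2}{4r}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one_convex}]
Suppose that (1) holds. Take $t_0$, $\Theta$, and $\phi$ from Lemma \ref{lem:log}, and take $\psi$ from Lemma \ref{lem:log_pole}. The form $\Theta-H_\phi$ vanishes on $T^{1,0}S$, and $|\rho|\leq Cd$. Hence \eqref{eq:log_Theta} gives
\[
  H_{t_0-\phi}(X)\geq-C\left(d|X|^2+|X||X''|\right)\geq-C\left(d^{1/2}|X|^2+d^{-1/2}|X''|^2\right)
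\]
in $\Omega$ near each point of $S$. Set $b=A_1r^{3/4}-\phi$. If $A_1$ is large, Lemma \ref{lem:transverse} and the compactness of $S$ imply that
\begin{equation}
\label{eq:almost_psh}
  H_{t_0+b}(X)\geq-Cd^{1/2}|X|^2
\end{equation}
in $\Omega$ near $S$. After increasing $C$, \eqref{eq:log_gradient} shows that \eqref{eq:almost_psh} holds near all of $\partial\Omega$.

Choose $\epsilon>0$ so small that the bounded function $f=e^{\epsilon\psi}$ satisfies $f\geq c\,d^{1/2}$ on $\Omega$. Since $H_f(X)=\epsilon f\left(H_\psi(X)+\epsilon|X\psi|^2\right)$, we have
\[
  H_f(X)\geq c\,d^{1/2}|X|^2\quad\text{and}\quad|Xf|^2\leq CH_f(X).
\]
Thus $t=t_0+b+A_2f$ is plurisubharmonic near $\partial\Omega$ when $A_2$ is large.

To check the second inequality in \eqref{eq:t_hypothesis}, choose $C$ so that the three forms
\[
  H_{t_0}(X)+C|X|^2,\qquad H_b(X)+C|X|^2,\qquad A_2H_f(X)
\]
dominate positive multiples of $|Xt_0|^2$, $|Xb|^2$, and $|Xf|^2$, respectively. This is possible by \eqref{eq:log_gradient} and Lemma \ref{lem:transverse}, since $b$ has bounded gradient. The sum of the three forms is $H_t(X)+2C|X|^2$, so \eqref{eq:t_hypothesis} holds. Finally, $t=\log(1/\delta)+O(1)$ and $d\geq\delta$, so $\psi=O(t)$. Theorem \ref{thm:criterion} with $\gamma=1$ gives \eqref{eq:upper}.

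Now suppose that (2) holds. An analytic disc in the closure of a smoothly bounded pseudoconvex domain lies either in the domain or in its boundary. This is a standard consequence of local hyperconvexity \cite{KeRo81}. So if $S\subset\overline\Omega$, then $S\subset\partial\Omega$, and we are in case (1).

Otherwise $S\cap\overline\Omega$ is a proper compact subset of the Riemann surface $S$. We can then choose $\phi\in C^\infty(M)$ whose restriction to $S$ is strictly subharmonic at each point of $S\cap\overline\Omega$. For large $A_1$, the function $\phi+A_1r$ is strictly plurisubharmonic at these points. The function $|F\circ\pi|^2$ from the proof of Lemma \ref{lem:log_pole} is plurisubharmonic, and strictly so off $S$. Adding a large multiple of it and rescaling, we obtain $\psi\in C^\infty(\overline\Omega)$ with $H_\psi(X)\geq|X|^2$. By \eqref{eq:log_gradient}, $t=t_0+A_2\psi$ satisfies \eqref{eq:t_hypothesis} for large $A_2$. Theorem \ref{thm:criterion} with $\gamma=0$ then gives a bound stronger than \eqref{eq:upper}.
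\end{proof}

\section{Lower Bounds}

We return to the domain of Definition \ref{defn:Omega}. For constants $\tau_0\geq2$ and $B>0$, set
\[
  m=\frac\tau2-\varphi,\qquad W=m^2e^{-B\sqrt\tau},\qquad\Sigma=\set{y=0,\ \tau\geq\tau_0,\ m\geq0}\subset U.
\]
Since $\varphi$ is bounded below, we may assume that $\tau_0$ is so large that $m\leq\tau$ on $\Sigma$. By \eqref{eq:rho_log},
\begin{equation}
\label{eq:rho_Sigma}
  \tfrac12e^{-\tau}\leq-\rho\leq e^{-\tau}\quad\text{on }\Sigma.
\end{equation}
In particular, $\Sigma\cap\set{\tau\leq T}$ is a compact subset of $\Omega$ for every $T$. The real hypersurface $\set{y=0}$ is foliated by the complex hypersurfaces on which $\log\zeta-p$ is locally constant. A vector $X=X_0\frac{\partial}{\partial p}+\sum_jv_j\frac{\partial}{\partial z_j}$ is tangent to a leaf exactly when
\begin{equation}
\label{eq:leaf}
  X\zeta=X_0\zeta.
\end{equation}

\begin{lem}
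\label{lem:barrier}
If $B$ and $\tau_0$ are large, then at every point of $\Sigma$ where $m>0$ there is a vector $X$ satisfying \eqref{eq:leaf} and $H_W(X)>0$.
\end{lem}

\begin{proof}
We have $H_W(X)/W=|X\log W|^2+H_{\log W}(X)$. Since $\tau$ is pluriharmonic and $-\sqrt\tau$ is convex in $\tau$, this gives
\begin{equation}
\label{eq:hess_W}
  \frac{H_W(X)}{W}\geq\abs{\frac{2Xm}{m}-\frac{B\,X\tau}{2\sqrt\tau}}^2-\frac{2|Xm|^2}{m^2}-\frac{2H_\varphi(X)}{m}.
\end{equation}
We may assume that $p$ lies in a fixed compact fundamental domain for $E$.

Suppose first that $\varphi\leq\tau/4$, so that $m\geq\tau/4$. Take
\[
  X_0=1,\qquad v=\Big(\zeta-\sum_j\sigma_j'(p)z_j\Big)\frac{\bar\sigma}{|\sigma|^2}.
\]
Then $X\zeta=\zeta$, so \eqref{eq:leaf} holds and $X\tau=-\frac12$. We have $|v|\leq C|z|$ and $X\varphi=a\bar p+\langle v,z\rangle/|z|^2-1$. Together with \eqref{eq:hess_phi}, this shows that $|Xm|$ and $H_\varphi(X)$ are bounded by a constant $C_1$ independent of $B$, $\tau_0$, and the point. Using $|w_1+w_2|^2\geq\frac12|w_2|^2-|w_1|^2$ in \eqref{eq:hess_W}, we get
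\[
  \frac{H_W(X)}{W}\geq\frac{B^2}{32\tau}-\frac{6C_1^2}{m^2}-\frac{2C_1}{m}\geq\frac1\tau\left(\frac{B^2}{32}-96C_1^2-8C_1\right).
\]
This is positive for large $B$.

Suppose next that $\varphi>\tau/4$. Take
\[
  X_0=0,\qquad v=z-\zeta\frac{\bar\sigma}{|\sigma|^2}.
\]
Then $X\zeta=0$, so \eqref{eq:leaf} holds and $X\tau=0$. Set
\[
  \epsilon=\frac{|\zeta|^2}{|\sigma|^2|z|^2}=\frac{e^{-\varphi}}{\norm{\sigma}^2}\leq Ce^{-\tau/4}.
\]
Since $|v|^2=\langle v,z\rangle=(1-\epsilon)|z|^2$, we have $Xm=-(1-\epsilon)$ and $H_\varphi(X)=\epsilon(1-\epsilon)$. Now \eqref{eq:hess_W} becomes
\[
  \frac{H_W(X)}{W}\geq\frac{2(1-\epsilon)}{m^2}\big(1-(1+m)\epsilon\big).
\]
This is positive for large $\tau_0$, because $(1+m)\epsilon\leq C(1+\tau)e^{-\tau/4}$.
\end{proof}

\begin{thm}
\label{thm:lower}
For every negative plurisubharmonic function $u$ on $\Omega$, there is $c>0$ such that $-u\geq cW$ on $\Sigma$. In particular, there is $\lambda_0>0$ such that \eqref{eq:lower} holds at the points $(p,\lambda z^*(p))$ for all $p$ and all $0<\lambda\leq\lambda_0$.
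\end{thm}

\begin{proof}
Since $u$ is negative and upper semicontinuous, we can choose $c>0$ such that $u+cW\leq0$ on the compact set $\Sigma\cap\set{\tau=\tau_0}$. Suppose that $u+cW$ is positive somewhere on $\Sigma$. On $\Sigma$ we have $W\leq\tau^2e^{-B\sqrt\tau}$, which tends to zero as $\tau\to\infty$. Hence $u+cW$ attains a positive maximum over $\Sigma$, necessarily at a point where $\tau>\tau_0$ and $m>0$.

Let $X$ be the vector given by Lemma \ref{lem:barrier} at this point. Take a small analytic disc centered at the point, tangent to $X$, and contained in the leaf. This disc lies in $\Sigma$. On it $u$ is subharmonic and $W$ is strictly subharmonic, so $u+cW$ cannot have a maximum at the center. This contradiction proves the first statement.

At $(p,\lambda z^*(p))$ we have $\zeta=\frac\lambda2\norm{\sigma}^2e^{i\im p}$, so
\[
  y=0,\qquad\varphi=-\log\norm{\sigma}^2,\qquad\tau=\log(1/\lambda)+O(1).
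\]
For small $\lambda$, this point therefore lies in $\Sigma$ and has $m\geq1$. By \eqref{eq:rho_Sigma}, $\tau=\log(1/\delta)+O(1)$ on $\Sigma$, and \eqref{eq:lower} follows.
\end{proof}

\begin{cor}
\label{cor:index}
No negative plurisubharmonic function on $\Omega$ is $O(\delta^\eta)$ at $\partial\Omega$ for any $\eta>0$. In particular, $\Omega$ has no H\"older continuous bounded plurisubharmonic exhaustion function, and its hyperconvexity index and Diederich--Forn{\ae}ss index are zero.
\end{cor}

\begin{proof}
The first statement follows from \eqref{eq:lower}, since $\delta^\eta\exp(B\sqrt{\log(1/\delta)})\to0$ as $\delta\to0$. This settles the H\"older and hyperconvexity statements. Suppose that $-(-\tilde\rho)^\eta$ were plurisubharmonic near $\partial\Omega$ for some defining function $\tilde\rho$ and some $\eta>0$. For small $\epsilon>0$, the function $\max\set{-(-\tilde\rho)^\eta,-\epsilon}$ would then be negative and plurisubharmonic on $\Omega$ and $O(\delta^\eta)$, which is impossible.
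\end{proof}

\begin{thebibliography}{99}

\bibitem{AdBr15} M.~Adachi and J.~Brinkschulte, \emph{A global estimate for the Diederich--Forn{\ae}ss index of weakly pseudoconvex domains}, Nagoya Math. J. \textbf{220} (2015), 67--80.

\bibitem{AdYu21} M.~Adachi and J.~Yum, \emph{Diederich--Forn{\ae}ss and Steinness indices for abstract CR manifolds}, J. Geom. Anal. \textbf{31} (2021); arXiv:2003.01330.

\bibitem{Bar86} D.~E. Barrett, \emph{Biholomorphic domains with inequivalent boundaries}, Invent. Math. \textbf{85} (1986), 373--377.

\bibitem{BeCh00} B.~Berndtsson and Ph.~Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{BoSt93} H.~P. Boas and E.~J. Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\dbar$-Neumann problem}, J. Geom. Anal. \textbf{3} (1993), 225--235.

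\bibitem{Che17} B.-Y. Chen, \emph{Bergman kernel and hyperconvexity index}, Anal. PDE \textbf{10} (2017), 1429--1454.

\bibitem{ChXi26} B.-Y. Chen and Y.~Xiong, \emph{Quantitative hyperconvexity and the Bergman distance}, preprint, 2026, arXiv:2610.34339.

\bibitem{CoMi85} M.~Col\c{t}oiu and N.~Mihalache, \emph{Strongly plurisubharmonic exhaustion functions on $1$-convex spaces}, Math. Ann. \textbf{270} (1985), 63--68.

\bibitem{Dem87} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DiFo77a} K.~Diederich and J.~E. Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{DiFo77b} K.~Diederich and J.~E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

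\bibitem{DiOh82} K.~Diederich and T.~Ohsawa, \emph{A Levi problem on two-dimensional complex manifolds}, Math. Ann. \textbf{261} (1982), 255--261.

\bibitem{FuSh16} S.~Fu and M.-C. Shaw, \emph{The Diederich--Forn{\ae}ss exponent and non-existence of Stein domains with Levi-flat boundaries}, J. Geom. Anal. \textbf{26} (2016), 220--230.

\bibitem{Har08} P.~S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem{Har24} P.~S. Harrington, \emph{Sobolev regularity of the Bergman projection on a smoothly bounded Stein domain that is not hyperconvex}, arXiv preprint, January 2024.

\bibitem{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem{KeRo81} N.~Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

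\bibitem{Kis91} C.~O. Kiselman, \emph{A study of the Bergman projection in certain Hartogs domains}, Proc. Sympos. Pure Math., vol.~52, Part~3, Amer. Math. Soc., 1991, pp.~219--231.

\bibitem{Ohs82} T.~Ohsawa, \emph{A Stein domain with smooth boundary which has a product structure}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 1185--1186.

\bibitem{OhSi98} T.~Ohsawa and N.~Sibony, \emph{Bounded p.s.h. functions and pseudoconvexity in K\"ahler manifold}, Nagoya Math. J. \textbf{149} (1998), 1--8.

\end{thebibliography}
\end{document}
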